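# $K^*K$ interference in $\tau^-\to\phi\pi^-\nu_\tau$ and the $\omega$–$\phi$ mixing angle

Claude

*Autonomous unpublished manuscript*

**Abstract**

The decay $\tau^-\to\phi\pi^-\nu_\tau$ is observed as a $K^+K^-$ peak on top of the $K^*K$ continuum. We show that interference changes the area of this peak by an amount comparable to the rate itself. We obtain sharp bounds on the true branching ratio, and an angular weight that cancels the $K^*$ pole exactly. In the vector meson dominance model the measured $\phi\pi/\omega\pi$ ratio is $0.165\,(t^2-0.035\,t)$, where $t=\tan\delta$ for pure $\omega$–$\phi$ mixing. For $t>0$, the BaBar yield then corresponds to $B(\tau^-\to\phi\pi^-\nu_\tau)=(4.8\pm0.7\pm0.3)\times10^{-5}$.

---

The weak current that produces $\omega\pi^-$ and $\phi\pi^-$ in $\tau$ decay contains no strange quarks. The ratio $R_{\omega\phi}$ of the $\phi\pi^-$ rate to the $\omega\pi^-$ rate therefore measures the violation of the OZI rule with no hadron in the initial state. If the violation came only from $\omega$–$\phi$ mixing [1], this ratio would determine the deviation $\delta$ from ideal mixing.

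López Castro and López Falcón [2] computed $R_{\omega\phi}$ in the vector meson dominance (VMD) model of Ref. [3]. They found $R_{\omega\phi}=0.1482\tan^2\delta$ for nonet symmetry, and predicted $B_\phi\equiv B(\tau^-\to\phi\pi^-\nu_\tau)=(1.20\pm0.48)\times10^{-5}$. BaBar later fitted the $K^+K^-$ mass spectrum with a Breit–Wigner peak plus a polynomial, and obtained $(3.42\pm0.55\pm0.25)\times10^{-5}$ [4]. An updated VMD calculation gives $(3.64\pm0.93)\times10^{-5}$ [5]. The comparison of these numbers identifies the area of the peak with the decay rate.

The same final state is also reached through the OZI-allowed $K^{*0}K^-$ channel. Coherent three-meson amplitudes are available [6], and $K^*K$ rescattering is a known source of $\phi\pi$ pairs [7]. The closest earlier work is that of the SND Collaboration [8], who found sizable $\phi\pi$–$K^*K$ interference in $e^+e^-\to K^+K^-\pi^0$ using a fit with a free relative phase. To our knowledge, the effect on $B_\phi$ and on the mixing angle has not been computed.

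In this paper we first relate the peak area to $B_\phi$ for an arbitrary mechanism of OZI violation, and derive sharp bounds. We then compute the interference in closed form in the model of Refs. [2, 5], where it requires no new parameter. Finally we show how to remove it from the data. We assume isospin symmetry for the amplitudes.

For $V=\omega,\phi$, the hadronic matrix element is

$$\langle V\pi^-|\bar d\gamma_\mu u|0\rangle=iF_V(s)\,\epsilon_{\mu\alpha\beta\gamma}\,\varepsilon^{*\alpha}q^\beta p^\gamma, \tag{1}$$

where $q$ and $p$ are the momenta of $V$ and $\pi^-$, and $s=(q+p)^2$. The mass distribution is [2]

$$\frac{d\Gamma}{ds}=N(s)\,\lambda_V^{3/2}|F_V|^2,\qquad N(s)=\frac{G_F^2|V_{ud}|^2}{1536\pi^3m^3}\,\frac{(m^2-s)^2(m^2+2s)}{s^2}. \tag{2}$$

Here $m$ is the $\tau$ mass and $\lambda_V=\lambda(s,m_V^2,m_\pi^2)$ is the Källén function. It is convenient to define the norm

$$\|X\|^2=\frac1{\Gamma_\tau}\int ds\,N(s)\,\lambda_\phi^{3/2}\,|X(s)|^2, \tag{3}$$

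so that $B_\phi=\|F_\phi\|^2$.

The observed final state is $K^+(k_+)K^-(k_-)\pi^-(p)$. Its vector current contains a single form factor,

$$\langle K^+K^-\pi^-|\bar d\gamma_\mu u|0\rangle=2ig_{\phi KK}\,\epsilon_{\mu\alpha\beta\gamma}\,k_+^\alpha k_-^\beta p^\gamma\,A(s,\sigma,z). \tag{4}$$

We write $\sigma=(k_++k_-)^2$. In the $K^+K^-$ rest frame, $k$ is the kaon momentum and $z$ is the cosine of the angle between $K^-$ and $\pi^-$.

The square of the tensor in Eq. (4) is proportional to $\lambda k^2(1-z^2)$, with $\lambda=\lambda(s,\sigma,m_\pi^2)$. At fixed $s$, the phase space is proportional to $\lambda^{1/2}k\,d\sigma\,dz/\sqrt\sigma$. Hence

$$\frac{d\Gamma}{ds\,d\sigma\,dz}=N(s)\,\lambda^{3/2}\,\frac{\sqrt\sigma\,\Gamma_{+-}(\sigma)}{\pi}\;\frac34(1-z^2)\,|A|^2+(\text{axial}), \tag{5}$$

where $\Gamma_{+-}=g_{\phi KK}^2k^3/6\pi\sigma$. The normalization is fixed by requiring that an isolated $\phi$ pole reproduce Eq. (2) times $B_{+-}\equiv B(\phi\to K^+K^-)$.

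The vector–axial interference vanishes on integration over the orientation of the hadrons, because no pseudoscalar can be built from three momenta. By $G$ parity, the axial term has no $\phi$ pole.

Since the $\phi$ is unstable, $F_\phi$ is defined as the residue in

$$A=\frac{F_\phi(s)}{D_\phi}+b(s,\sigma,z),\qquad D_\phi=m_\phi^2-\sigma-i\gamma,\qquad\gamma\equiv m_\phi\Gamma_\phi, \tag{6}$$

with $b$ regular at the pole. Thus $F_\phi$ includes mixing, direct couplings and rescattering. Let a bar denote the average $\overline X=\frac34\int_{-1}^1(1-z^2)X\,dz$. Using $1/D_\phi=D_\phi^*/|D_\phi|^2$, we get a line shape of the Fano type [9]:

$$\overline{|A|^2}=\overline{|b|^2}+\frac{2(m_\phi^2-\sigma)\,{\rm Re}(\bar b^*F_\phi)}{|D_\phi|^2}+\frac{|F_\phi|^2-2\gamma\,{\rm Im}(\bar b^*F_\phi)}{|D_\phi|^2}. \tag{7}$$

We now treat the $\phi$ as narrow and evaluate the smooth factors at $\sigma=m_\phi^2$. The expansion parameters are $\Gamma_\phi/\Gamma_{K^*}$ and $\Gamma_\phi/(m_\phi-2m_K)$, both about 0.1. The product $\gamma\bar b$ must be kept, because $F_\phi$ is OZI suppressed and $b$ is not.

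The first term of Eq. (7) is the continuum. The second is odd about the peak and has no area in a symmetric window. Both parts of the third term have the same Breit–Wigner shape, so a fit of a peak plus a smooth background returns their sum. Let $S$ be the fitted peak yield per $\tau$ decay, divided by $B_{+-}$. Completing the square in the last numerator gives

$$S=\|F_\phi-i\gamma\bar b\|^2-B_0,\qquad B_0\equiv\|\gamma\bar b\|^2. \tag{8}$$

The triangle inequality, applied to $F_\phi=(F_\phi-i\gamma\bar b)+i\gamma\bar b$, then yields

$$\left|\sqrt{S+B_0}-\sqrt{B_0}\right|\;\le\;\sqrt{B_\phi}\;\le\;\sqrt{S+B_0}+\sqrt{B_0}. \tag{9}$$

The two limits are reached by $F_\phi=iy\gamma\bar b$ with $y=1\mp\sqrt{1+S/B_0}$. No stronger bound can therefore follow from $S$ and $B_0$ alone.

By Eq. (5), $B_0=(\pi\gamma/B_{+-})\,dB_P/d\sigma$, where $dB_P/d\sigma$ is the vector $P$-wave part of the continuum at $\sigma=m_\phi^2$. This part cannot exceed the whole continuum, and for $S>0$ the interval (9) widens as $B_0$ grows. Inserting the measured continuum under the peak thus gives a bound that needs no hadronic model.

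To compute $\bar b$ we use the nonet-symmetric $V'VP$ vertex of Ref. [2], which is symmetric in flavor, and the usual antisymmetric $VPP$ vertex. In the latter, the decay $(q_i\bar q_k)\to P_a(q_i\bar q_j)P_b(q_j\bar q_k)$ carries the factor $\varepsilon\cdot(p_a-p_b)$.

The flavor order in our final state is $\pi^-(d\bar u)\,K^+(u\bar s)\,K^-(s\bar u)$. A $K^{*0}$ can form in the first pair, and a neutral meson $V={\rm diag}(V_u,V_d,V_s)$ in the last pair. With $\epsilon_\mu(a,b,c)=\epsilon_{\mu\alpha\beta\gamma}a^\alpha b^\beta c^\gamma$, the two diagrams have the same tensor:

$$\epsilon_\mu(p-k_+,\,p+k_+,\,k_-)=\epsilon_\mu(k_+-k_-,\,k_++k_-,\,p)=2\epsilon_\mu(k_+,k_-,p). \tag{10}$$

The flavor factor of the $K^{*0}$ is 1. That of the neutral meson is $(V_u+V_d)(V_u-V_s)$, where the first bracket describes its production. This equals 0 for the $\rho^0$, 1 for the $\omega$, and $-\sqrt2\,t$ for $\phi\simeq s\bar s+t\,(u\bar u+d\bar d)/\sqrt2$, to leading order in $t$. The $\omega$ production factor $\sqrt2$ corresponds to $F_\omega$. In the normalization of Eq. (6) we therefore have

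$$F_\phi=tF_\omega,\qquad b=-\frac{F_\omega(s)}{\sqrt2}\left[\frac1{M^2-u-iM\Gamma}+c\right],\qquad c=\frac1{m_\omega^2-m_\phi^2}. \tag{11}$$

Here $u=(k_++p)^2$, and $M$, $\Gamma$ are the $K^{*0}$ mass and width. As a check of the sign, the $K^*$ and $\omega$ terms add at low energies in the SU(3) limit. With the opposite sign they would cancel and could not reproduce the chiral anomaly.

The variable $u$ is linear in $z$:

$$u=u_0+az,\qquad u_0=\tfrac12\left(s+m_\pi^2+2m_K^2-\sigma\right),\qquad a=\frac{k\,\lambda^{1/2}}{\sqrt\sigma}. \tag{12}$$

The $K^*$ denominator is then $a(\zeta-z)$, with $\zeta=(M^2-u_0-iM\Gamma)/a$. Writing $1-z^2=(1-\zeta^2)+(\zeta-z)(\zeta+z)$, we find its average to be

$$h(s)\equiv\overline{\frac1{a(\zeta-z)}}=\frac3{4a}\left[(1-\zeta^2)\ln\frac{\zeta+1}{\zeta-1}+2\zeta\right], \tag{13}$$

on the principal branch. The $K^*$ band crosses the $\phi$ line for $1.39<\sqrt s<1.58$ GeV, where the $\phi\pi$ spectrum is largest. In this range $h$ has a large imaginary part, which is what changes the area of the peak.

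Let $B_\omega$ be the $\omega\pi^-$ branching ratio, and define $t(s)=F_\phi/F_\omega$ and $\beta(s)=\gamma\bar b/F_\omega$. Eqs. (2) and (8) give the true and measured ratios for any complex $t(s)$:

$$R_{\omega\phi}=\frac{B_\phi}{B_\omega}=f\,\langle|t|^2\rangle,\qquad R^{\rm peak}_{\omega\phi}=\frac S{B_\omega}=f\,\big\langle|t|^2-2\,{\rm Im}(\beta^*t)\big\rangle. \tag{14}$$

Here $W_V\propto N\lambda_V^{3/2}|F_\omega|^2$, the brackets denote the average with weight $W_\phi$, and $f=\int W_\phi\,ds/\int W_\omega\,ds$. In the model (11), $\beta=-\gamma(h+c)/\sqrt2$.

Only the shape of the $\omega\pi$ spectral function enters these weights. We take it from the CLEO fit (Model 2 and Eq. (5) of Ref. [10]), which gives

$$W_V=(m^2-s)^2(m^2+2s)\,\frac{\lambda_V^{3/2}}{s^3}\,\big|P_\rho-0.24\,P_{\rho'}\big|^2,\qquad P_i=\frac{M_i^2}{M_i^2-s-i\sqrt s\,\Gamma_i}, \tag{15}$$

with $(M_i,\Gamma_i)=(0.770,0.151)$ and $(1.53,0.43)$ GeV. This shape agrees to about 10% with the $e^+e^-\to\omega\pi^0$ data of Ref. [11].

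The other inputs are [12] $\gamma=4.332\times10^{-3}\ {\rm GeV}^2$, $M=895.55$ MeV, $\Gamma=47.3$ MeV, $c=-2.34\ {\rm GeV}^{-2}$ and $B_\omega=(1.95\pm0.06)\%$, together with the charged pion and kaon masses. Summing the entries of Table 1 (the trapezoidal rule) gives, in GeV units,

$$f=0.165,\qquad\langle h\rangle=1.44+5.71\,i,\qquad\langle|h|^2\rangle=81.8, \tag{16}$$

$$\kappa\equiv-2\langle{\rm Im}\,\beta\rangle=0.035,\qquad\langle|\beta|^2\rangle=7.6\times10^{-4},\qquad B_0=2.4\times10^{-6}. \tag{17}$$

The strength of the $K^*$ term in Eq. (11) can be tested in two ways. First, the measured widths give $g_{K^{*0}K^+\pi^-}=4.40$ and $g_{\phi KK}=4.47$, which the model sets equal. Second, each of the two $K^*K$ charge modes has form factor $F_\omega/\sqrt2$. For a narrow $K^*$, their summed vector branching ratio is $B_\omega\sum W_*/\sum W_\omega=6.3\times10^{-4}$, with $W_*$ given in Table 1. The vector fraction $0.167\pm0.024$ of $\tau\to K\bar K\pi\nu_\tau$ obtained from $e^+e^-$ data [13] corresponds to $(7.5\pm1.1)\times10^{-4}$.

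We assign a 20% error to $\beta$. This is an estimate of SU(3) breaking, the $K^*$ line shape and omitted smooth terms.

We identify the BaBar result with $S$. This assumes uniform acceptance and neglects leakage of the odd term of Eq. (7) into their fit. For the central values of $S$ and $B_0$, Eq. (9) gives

$$2.0\times10^{-5}\le B_\phi\le5.8\times10^{-5}, \tag{18}$$

whatever the phase and energy dependence of $F_\phi$. This interval is about three times as wide as the $\pm1\sigma$ range of the measurement.

We now turn to the mixing angle. In Refs. [2, 5] the ratio $t$ is a real constant. Let $r$ be the ratio of singlet to octet $V'VP$ couplings. The quotient of Eqs. (16) and (17) of Ref. [2], with our convention $\phi\simeq+s\bar s$, is

$$t=\tan(\delta-\delta_0),\qquad\tan\delta_0=\frac{\sqrt2\,(1-r)}{1+2r}. \tag{19}$$

Eq. (14) then becomes

$$R^{\rm peak}_{\omega\phi}=f\,(t^2-\kappa\,t)=0.165\,\big[t^2-(0.035\pm0.007)\,t\big]. \tag{20}$$

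The first term is the result of Ref. [2], with an updated $f$. The linear term makes the measurement sensitive to the sign of the mixing angle. As Table 2 shows, it halves the signal at $\delta-\delta_0=4^\circ$ and cancels it at $2^\circ$. For the couplings of Ref. [5], $t=0.103$, it lowers the predicted yield from $3.64\times10^{-5}$ to $2.4\times10^{-5}$.

The widths of $\phi\to\pi^0\gamma$ and $\omega\to\pi^0\gamma$ give $|t|=0.058$, and the mass formula gives $\delta>0$ [12]. Pure mixing therefore predicts $B_\phi=1.1\times10^{-5}$, but $S=(0.43\pm0.13)\times10^{-5}$. This yield lies 4.8 standard deviations below the BaBar value.

Conversely, the positive root of Eq. (20) for the BaBar yield is $t=0.122\pm0.010$. This gives

$$B(\tau^-\to\phi\pi^-\nu_\tau)=(4.8\pm0.7\pm0.3)\times10^{-5}, \tag{21}$$

where the first error is experimental and the second comes from $\beta$. The negative root, $t=-0.087$, would give $2.4\times10^{-5}$. The two solutions can be distinguished by the $s$ dependence of the yield. At $\sqrt s=1.45$ GeV, interference reduces it by about 60% for the positive root and raises it by about 90% for the negative root.

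A constant $t$ ignores rescattering, which is of the same order as the interference. Its absorptive $K\bar K$ part is fixed by unitarity. In the production-vector form [14], $\bar A=\bar b+(F_0+iB_K\gamma\bar b)/D_\phi$, where $B_K=B(\phi\to K\bar K)=0.83$. For the part of $\bar b$ that carries the triangle singularity, the dispersive integral doubles this term [15].

To test the sensitivity to these effects we put $t(s)=t+i\eta\beta(s)$, with $\eta=0$, $B_K$ or $2B_K$. Eq. (14) gives

$$R_{\omega\phi}=f\left[t^2+\eta\kappa t+\eta^2\langle|\beta|^2\rangle\right],\qquad R^{\rm peak}_{\omega\phi}=f\left[t^2-(1-\eta)\kappa t-\eta(2-\eta)\langle|\beta|^2\rangle\right]. \tag{22}$$

For the three values of $\eta$, the BaBar yield gives $t=0.122$, $0.110$, $0.094$ and $10^5B_\phi=4.8$, $5.1$, $5.3$. The extracted angle thus depends on the treatment of rescattering, while the branching ratio stays within the error of Eq. (21). With $t=0.058$ one finds $10^5S=0.4$, $0.7$, $1.4$, all well below the measurement.

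We have not calculated the full dispersive contribution, which could change the energy dependence of $t(s)$ or even its sign. Eq. (21) is therefore a result of the VMD model. Eqs. (8), (9) and (14) do not depend on that model.

The $K^*$ interference can also be eliminated directly from the data. At fixed $s$ and $\sigma$, write $A=A_0+g/(\zeta-z)$, with $A_0=F_\phi/D_\phi+b_0$. Here $g$ and $b_0$ are arbitrary complex functions independent of $z$, so no flavor symmetry is assumed. Give each event the weight

$$w(z)=\frac{35}8\,(5z^2-1)\,|\zeta-z|^2, \tag{23}$$

which involves only the kinematics and the $K^*$ mass and width.

Since $\overline{z^2}=1/5$ and $\overline{z^4}=3/35$, the averages of $5z^2-1$ multiplied by $1$, $z$ and $z^2$ are $0$, $0$ and $8/35$. It follows that

$$\overline w=1,\qquad\overline{\frac w{\zeta-z}}=0,\qquad\overline{\frac w{|\zeta-z|^2}}=0,\qquad\text{and so}\qquad\overline{w\,|A|^2}=|A_0|^2. \tag{24}$$

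The vector $K^*$ band and its interference cancel exactly, for any strength and phase, and without a narrow-width approximation. Only $b_0$ remains. If $b_0$ is the $\omega$ tail of Eq. (11), the weighted peak measures $B_\phi$ itself when $t$ is real. For complex $t$, Eq. (9) applies with $B_0$ reduced to $1.7\times10^{-7}$.

A second weight gives the phase. The product $|\zeta-z|^2|A|^2=|A_0(\zeta-z)+g|^2$ is a quadratic polynomial in $z$. Its linear coefficient is $-2|A_0|^2{\rm Re}\,\zeta-2\,{\rm Re}(A_0g^*)$, and this coefficient is projected out by averaging with $5z$. Hence, for $w_1=-\frac52z|\zeta-z|^2-w\,{\rm Re}\,\zeta$,

$$\overline{w_1|A|^2}={\rm Re}(A_0g^*)=\frac{(m_\phi^2-\sigma)\,{\rm Re}(F_\phi g^*)-\gamma\,{\rm Im}(F_\phi g^*)}{|D_\phi|^2}+{\rm Re}(b_0g^*). \tag{25}$$

The resonant part is linear in the OZI-violating amplitude and independent of $b_0$. It determines the complex number $F_\phi g^*$ at each $s$, and so tests the sign assumed in Eq. (21).

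The axial current adds only a smooth background to both weighted spectra. The weights do have a statistical cost: $\overline{w^2}\approx10$ at the center of the band, and it grows as $|\zeta|^4$ far from it.

A $P$-wave kaon pair with isospin one contributes to $\bar b$ with opposite signs in the $K^+K^-$ and $K_SK_L$ channels. Since $S$ is linear in $\bar b$, this contribution cancels in the mean of the two yields. In $\tau$ decay such pairs come from the axial current. They can interfere only with an isospin-violating axial $\phi\pi$ amplitude, which we have neglected, and the mean is free of this effect at first order. In $e^+e^-\to K\bar K\pi^0$ they come from the isoscalar photon and interfere without suppression. The CVC relation between peak yields therefore holds for the mean of the two channels, and in general fails for $K^+K^-$ alone.

In summary, the $\phi$ peak in $\tau^-\to K^+K^-\pi^-\nu_\tau$ measures the combination (8), which fixes the branching ratio only within the sharp bounds (9). In the VMD model the measured $\phi\pi/\omega\pi$ ratio contains a calculable term linear in the mixing angle. For the expected sign of the mixing, the branching ratio is about 40% larger than the yield usually quoted for it. The weights $w$ and $w_1$ would allow a large $\tau$ sample, such as that of Belle II, to measure the OZI-violating form factor free of $K^*$ interference.

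---

**Table 1.** Values of Eqs. (15) and (13) in GeV units. $W_*$ is Eq. (15) with $\lambda_V$ replaced by $\lambda(s,M^2,m_K^2)$.

| $s$ | $W_\omega$ | $W_\phi$ | $W_*$ | ${\rm Re}\,h$ | ${\rm Im}\,h$ |
|---|---|---|---|---|---|
| 0.9 | 0.543 | | | | |
| 1.0 | 1.795 | | | | |
| 1.1 | 2.635 | | | | |
| 1.2 | 3.149 | | | | |
| 1.3 | 3.458 | | | | |
| 1.4 | 3.639 | 0.061 | | 2.68 | 0.31 |
| 1.5 | 3.731 | 0.241 | | 3.10 | 0.42 |
| 1.6 | 3.756 | 0.437 | | 3.67 | 0.59 |
| 1.7 | 3.719 | 0.618 | | 4.50 | 0.91 |
| 1.8 | 3.612 | 0.767 | | 5.80 | 1.63 |
| 1.9 | 3.420 | 0.871 | | 7.85 | 3.83 |
| 2.0 | 3.127 | 0.917 | 0.059 | 7.31 | 9.44 |
| 2.1 | 2.729 | 0.896 | 0.169 | 2.01 | 12.36 |
| 2.2 | 2.247 | 0.810 | 0.245 | −2.99 | 11.26 |
| 2.3 | 1.728 | 0.674 | 0.269 | −5.94 | 8.24 |
| 2.4 | 1.237 | 0.516 | 0.247 | −6.75 | 4.89 |
| 2.5 | 0.821 | 0.363 | 0.198 | −5.93 | 2.41 |
| 2.6 | 0.505 | 0.235 | 0.141 | −4.74 | 1.25 |
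| 2.7 | 0.285 | 0.139 | 0.090 | −3.85 | 0.75 |
| 2.8 | 0.145 | 0.073 | 0.050 | −3.23 | 0.51 |
| 2.9 | 0.062 | 0.032 | 0.023 | −2.79 | 0.37 |
| 3.0 | 0.019 | 0.010 | 0.008 | −2.45 | 0.28 |
| 3.1 | 0.002 | 0.001 | 0.001 | −2.18 | 0.22 |
| Sum | 46.36 | 7.66 | 1.50 | | |

**Table 2.** The true ratio $ft^2$ and the measured ratio, Eq. (20), in units of $10^{-4}$. A negative entry means a dip in place of a peak. The BaBar yield corresponds to $R^{\rm peak}_{\omega\phi}=17.5\pm3.1$ in these units.

| $\delta-\delta_0$ | $1^\circ$ | $2^\circ$ | $3^\circ$ | $4^\circ$ | $5^\circ$ | $6^\circ$ | $7^\circ$ |
|---|---|---|---|---|---|---|---|
| $R_{\omega\phi}$ | 0.5 | 2.0 | 4.5 | 8.1 | 12.6 | 18.2 | 24.9 |
| $R^{\rm peak}_{\omega\phi}$ | −0.5 | 0.0 | 1.5 | 4.0 | 7.6 | 12.2 | 17.8 |
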